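\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\divx}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\title{Optimal growth and regularity of the facet boundary for a one-Laplace equation perturbed by the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the edge of a facet at which a solution to $-b\Delta_1u-\Delta_pu=f$ has a local extremum. The dimension $n$ and the exponent $1<p<\infty$ are arbitrary, and no convexity is assumed. We prove that the solution leaves the facet at most like the power $p/(p-1)$ of the distance. The edge is a hypersurface of bounded mean curvature outside a closed set of dimension at most $n-8$. Both statements are optimal. We then prove that the edge is $C^\infty$ on a dense open subset, and we compute the leading coefficient of the solution at almost every point of the edge. For $p=3$ this gives the Pokrovsky--Talapov law for crystal surfaces, with its curvature correction.
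\end{abstract}

\section{Introduction}
This paper is about facets of solutions to
\begin{equation}\label{eq}
L_{b,p}u:=-b\divx\Bigl(\frac{\nabla u}{|\nabla u|}\Bigr)-\divx\bigl(|\nabla u|^{p-2}\nabla u\bigr)=f\quad\text{in }\Omega\subset\R^n,
\end{equation}
where $n\ge2$, $b>0$ and $1<p<\infty$. A facet is a region where $u$ is constant. Giga and Tsubouchi \cite{GT} showed that convex weak solutions are $C^1$, and Tsubouchi \cite{T1,T2} later removed the convexity assumption. Thus a solution meets its facet tangentially. These theorems do not tell how fast it leaves the facet, nor what kind of set the edge of the facet is. We address both questions for facets at which $u$ has a local extremum.

\subsection{Main theorems and our strategy}
Throughout, $f\in C^\infty(\Omega)$, $p'=p/(p-1)$, $u\ge0$ is a weak solution to \eqref{eq}, and
\[F:=\{x\in\Omega\mid u(x)=0\}.\]
We write $\partial F$ for the boundary of $F$ in $\Omega$. The results are local. After adding a constant and changing the sign, they apply near any local minimum or maximum point of any weak solution.

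\begin{theorem}[Optimal growth]\label{T:growth}
Let $\overline{B_r}\subset\Omega$ and $K:=r^{-1}+b^{-1}\sup_{B_r}|f|+(b^{-1}\sup_{B_r}|\nabla f|)^{1/2}$. Then
\[|\nabla u|^p\le C(n,p)\Bigl(bK+K^p\sup_{B_r}u^{p-1}\Bigr)u\quad\text{in }B_{r/2}.\]
In particular $u^{1/p'}$ is locally Lipschitz. Locally, $u\le C\dist(\cdot,F)^{p'}$ and $|\nabla u|\le C\dist(\cdot,F)^{1/(p-1)}$.
\end{theorem}

The exponents are attained by $u=(x_n)_+^{p'}/p'$, which solves \eqref{eq} with $f=-1$ in $\{x_n>-2b\}$.

Let $H$ denote the sum of the principal curvatures of $\partial F$, with the sign that makes it positive when $F$ is a ball.

\begin{theorem}[Structure of the facet boundary]\label{T:structure}
We have $\partial F=\Gamma\cup\Sigma$, where $\Sigma$ is relatively closed, is empty for $n\le7$, and has Hausdorff dimension at most $n-8$ for $n\ge8$. Near each point of $\Gamma=\partial F\setminus\Sigma$, the set $F$ is the subgraph of a function in $W^{2,q}\cap C^{1,\alpha}$ for all $q<\infty$ and $\alpha<1$. The mean curvature is locally bounded, and $bH\le-f$ a.e.\ on $\Gamma$.
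\end{theorem}

The bound $n-8$ cannot be improved (Proposition \ref{P:example}). If $u$ is convex, then $F$ is convex, so it has no singular points and its principal curvatures are nonnegative. In that case $\partial F$ is $C^{1,1}$ in every dimension.

\begin{theorem}[Smoothness and the profile at the edge]\label{T:smooth}
There is a relatively open set $\Gamma_+\subset\Gamma$ with the following properties.
\begin{enumerate}
\item $\Gamma_+$ is a $C^\infty$ hypersurface, and $bH<-f$ on $\Gamma_+$.
\item At $\mathcal H^{n-1}$-a.e.\ point of $\Gamma\setminus\Gamma_+$ we have $bH=-f$.
\item At every $x_0\in\Gamma_+$, and at $\mathcal H^{n-1}$-a.e.\ $x_0\in\Gamma\setminus\Gamma_+$,
\[\lim_{F\not\ni x\to x_0}\frac{|\nabla u(x)|^p}{p'u(x)}=(-f-bH)(x_0),\qquad
\lim_{F\not\ni x\to x_0}\frac{p'u(x)}{\dist(x,F)^{p'}}=(-f-bH)(x_0)^{1/(p-1)}.\]
\end{enumerate}
In particular, $\partial F$ is a $C^\infty$ hypersurface on a dense, relatively open subset.
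\end{theorem}

We do not claim that $\Gamma$ is $C^2$ everywhere. We also do not treat points of a facet near which $u$ takes values on both sides of the facet level.

The difficulty is that the diffusion across the level sets of $u$ is weaker than the diffusion along them, by a factor comparable to $|\nabla u|^{p-1}$. We work with
\[U:=(p'u)^{1/p'}.\]
Theorem \ref{T:growth} follows from a maximum principle for $|\nabla U|$. The terms of top order cancel exactly, and a positive square is left over.

Every level set of $u$ minimizes a perimeter with weight $b+|\nabla u|^{p-1}$. By Theorem \ref{T:growth} this weight exceeds $b$ by at most $C\dist(\cdot,F)$. This gives Theorem \ref{T:structure}.

An isotropic blow-up sees only minimal surfaces, so it cannot give Theorem \ref{T:smooth}. We blow up instead in thin cylinders of width $\rho$ and height $\rho^2$, where the two diffusions balance. No lower bound on $|\nabla U|$ is available there. We therefore study the distance between two level sets, for which we prove a strong maximum principle. It shows that the blow-up is one-dimensional at almost every point where $|\nabla U|$ does not tend to zero. An improvement of flatness of arbitrary order then gives smoothness.

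\subsection{Literature overview}
The continuity of the gradient for \eqref{eq} is proved in \cite{GT,T1,T2}, and for the parabolic equation in \cite{T3}. The last three papers estimate $\nabla u$ on the sets $\{|\nabla u|>\delta\}$, with H\"older exponents that depend on $\delta$. They do not give the rate in Theorem \ref{T:growth}, and they do not study the regularity of $\partial F$.

Several of our tools come from other problems. Theorem \ref{T:growth} is a Bernstein-type estimate in the manner of Cheng--Yau \cite{CY} and Modica \cite{Mod}. The passage from a total variation problem to perimeter problems for its level sets is classical; see for instance \cite{CCN}. The regularity theory for almost minimal boundaries is due to Tamanini \cite{Tam}. Our two-point argument is modelled on Ishii--Lions \cite{IL}, and our improvement of flatness follows the scheme of Savin \cite{Sav} and De Silva \cite{DS}. Operators like the one in our linearization occur for the Gauss curvature flow with flat sides \cite{DH} and for the porous medium equation \cite{KKV}. For $n=2$ our blow-up equation is the Lagrangian form of a one-dimensional mean field game, whose free boundary is studied in \cite{CMP}.

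\subsection{Mathematical models}
For $n=p=2$ and constant $f$, equation \eqref{eq} describes Bingham flow in a pipe \cite{MM,DL}. The facet at the maximum of the velocity is the rigid plug, and its edge is the yield surface. For $p=3$ the equation describes a crystal surface below the roughening temperature \cite{Spo}. There the surface is expected to leave a facet like $\dist^{3/2}$, a law that goes back to Pokrovsky and Talapov \cite{PT}. Theorem \ref{T:smooth} shows that the coefficient in this law is $\frac23(-f-bH)^{1/2}$.

\subsection{Organization of the paper}
Sections \ref{S:grad} and \ref{S:level} prove Theorems \ref{T:growth} and \ref{T:structure}. Section \ref{S:blow} contains the blow-up argument. Section \ref{S:flat} shows that flat points are smooth and proves Theorem \ref{T:smooth}. Section \ref{S:example} constructs a singular facet.

\section{A gradient estimate}\label{S:grad}
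In this section we prove Theorem \ref{T:growth}. We first fix the notion of solution.

\begin{definition}\upshape
A function $u\in W^{1,p}_{\rm loc}(\Omega)$ is a weak solution to \eqref{eq} if locally there is a vector field $Z$ with $|Z|\le1$ and $Z\cdot\nabla u=|\nabla u|$ a.e., such that $\sigma:=bZ+|\nabla u|^{p-2}\nabla u$ satisfies $\divx\sigma=-f$ in distributions. Subsolutions and supersolutions are defined by $\divx\sigma\ge-f$ and $\divx\sigma\le-f$.
\end{definition}

We use two known facts. First, weak solutions are $C^1$ when $f\in L^q_{\rm loc}$ with $q>n$ \cite{T1}. Hence our $u$ is smooth in $\{\nabla u\ne0\}$. Second, a continuous subsolution that lies below a continuous supersolution on the boundary of a bounded domain lies below it inside. This is \cite[Proposition 2]{GT}, whose proof is unchanged by a right-hand side.

Dividing $u$ by $b^{1/(p-1)}$ and $f$ by $b$, we assume from now on that $b=1$, and we put $g:=-f$. Set $w=|\nabla u|$ and $s=1+w^{p-1}$. Where $w>0$, set
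\[\nu=\frac{\nabla u}{w},\qquad H=\divx\nu,\qquad\beta=(p-1)\frac{s-1}{s},\qquad\mathcal A\phi=\Delta_T\phi+\beta\phi_{\nu\nu}.\]
Here $\phi_{\nu\nu}=D^2\phi[\nu,\nu]$ and $\Delta_T\phi=\Delta\phi-\phi_{\nu\nu}$. A superscript $T$ denotes projection onto $\nu^\perp$. The equation is $sH+\partial_\nu s=g$. Since $w^{p-1}=U|\nabla U|^{p-1}$ and $w^p=p'u|\nabla U|^p$, it can be written as
\begin{equation}\label{eqU}
sH+|\nabla U|^p+(p-1)U|\nabla U|^{p-2}U_{\nu\nu}=g,\quad\text{or}\quad\mathcal AU=\frac{|\nabla U|}{s}\bigl(g-|\nabla U|^p\bigr).
\end{equation}
For $c>0$ the function $U_c:=(p'(u+c))^{1/p'}$ is $C^1$. It also satisfies \eqref{eqU} where $w>0$, and $|\nabla U_c|\le|\nabla U|$ outside $F$.

\begin{lemma}\label{L:identity}
Let $\ell=\log w$. Where $w>0$ we have $\mathcal Au=wg/s$ and
\[\mathcal A\ell\ge(1-\beta)|\nabla^T\ell|^2-\beta(p-\beta)\ell_\nu^2+(1-\beta)\frac{g\ell_\nu}{s}+\frac{g_\nu}{s}.\]
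\end{lemma}
\begin{proof}
The equation reads $H=g/s-\beta\ell_\nu$, which gives the first identity. Let $\mathrm{II}$ be the second fundamental form of the level set. Since $\partial_\nu\nu=\nabla^T\ell$,
\[\partial_\nu H=\divx(\nabla^T\ell)-|\mathrm{II}|^2=\Delta_T\ell-H\ell_\nu-|\nabla^T\ell|^2-|\mathrm{II}|^2.\]
On the other hand, $\partial_\nu s=s\beta\ell_\nu$ and $\partial_\nu\beta=(p-1-\beta)\beta\ell_\nu$, so
\[\partial_\nu H=\frac{g_\nu-g\beta\ell_\nu}{s}-(p-1-\beta)\beta\ell_\nu^2-\beta\bigl(\ell_{\nu\nu}+|\nabla^T\ell|^2\bigr).\]
Equate the two expressions, substitute for $H$, and drop $|\mathrm{II}|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:growth}]
Let $B_r$ be centred at $0$, let $\eta=1-|x|^2/r^2$, and let $c>0$. Consider a maximum point of $\eta^pw^p/(u+c)$ in $B_r$. We may assume that $w>0$ there. Put $\lambda=w/(p(u+c))$ and $\xi=\nabla\log\eta$. At this point
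\[\nabla\ell=\lambda\nu-\xi,\qquad\mathcal A\ell\le\frac{\lambda g}{s}-p\beta\lambda^2-\mathcal A\log\eta.\]
We insert this into Lemma \ref{L:identity}. The terms $p\beta\lambda^2$ cancel, and so do the terms $\lambda g/s$. Since $0<\beta<p-1$, what remains is
\[(\beta\lambda)^2\le C\beta\lambda\bigl(|g|+|\xi|\bigr)+C\bigl(|\xi|^2+|g||\xi|+|\nabla g|+|D^2\log\eta|\bigr).\]
Thus $\eta\beta\lambda\le CK$, that is, $\eta w^p\le CK(u+c)(1+w^{p-1})$.

If $w\le1$ at this point, the maximum is at most $CK$. If $w>1$, then $\eta w\le CK(u+c)$, and the maximum is at most $CK^p(u+c)^{p-1}$. Let $c\to0$ and undo the normalization of $b$. The remaining assertions follow because $U$ is continuous, vanishes on $F$, and has locally bounded gradient outside $F$.
\end{proof}

\section{Level sets as almost minimal boundaries}\label{S:level}
In this section we prove Theorem \ref{T:structure}. For $t\ge0$ let $E_t=\{U\le t\}$, so that $E_0=F$. We refer to \cite{Mag} for the standard theory of perimeter minimizers.

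\begin{lemma}\label{L:level}
\begin{enumerate}
\item $E_t$ is a local minimizer of $\int_{\partial^*E}s\,d\mathcal H^{n-1}-\int_Eg\,dx$.
\item Locally there are $c,r_0>0$, independent of $t$, such that for $r\le r_0$ we have $|E_t\cap B_r(x)|\ge cr^n$ if $x\in E_t$, and $|B_r(x)\setminus E_t|\ge cr^n$ if $x\in\overline{\Omega\setminus E_t}$.
\item If $x_j\to x_0\in F$, $r_j\to0$ and $t_j\ge0$, then a subsequence of $(E_{t_j}-x_j)/r_j$ converges in $L^1_{\rm loc}$ to a perimeter minimizer in $\R^n$. The sets and their complements also converge locally in the Hausdorff sense.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be a nonincreasing Lipschitz function of $u$. Then $\sigma\cdot\nabla v=-s|\nabla v|$ and $|\sigma|\le s$. If $\psi$ is Lipschitz and $v-\psi$ has compact support, then
\[\int s|\nabla v|-\int s|\nabla\psi|\le-\int\sigma\cdot\nabla(v-\psi)=\int g(v-\psi).\]
Since $s$ is continuous, this minimality extends to $BV$ competitors and is preserved under bounded $L^1$ limits. Letting $v\to\mathbf 1_{E_t}$ gives the first assertion.

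The weight satisfies $1\le s\le C$ and $g$ is locally bounded. So the usual isoperimetric argument gives the two density estimates at every point of the support of $\mathbf 1_{E_t}$ and of $1-\mathbf 1_{E_t}$, respectively. The complement of $E_t$ is open, so its closure is the second support. A point of $E_t$ is interior to $E_{t'}$ for every $t'>t$, and we let $t'\downarrow t$. This gives the second assertion. The third follows from the first two, because $s(x_0)=1$.
\end{proof}

We will use two standard properties of a perimeter minimizer in $\R^n$ that contains a half-space. It is a half-space if its boundary is nonempty and lies in a slab, by the monotonicity formula. It equals the given half-space if the two boundaries touch, by the strong maximum principle.

For $x\in\partial F$ we define the upper semicontinuous function
\[\mu(x):=\limsup_{F\not\ni y\to x}|\nabla U(y)|.\]
It is locally bounded by Theorem \ref{T:growth}.

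\begin{proof}[Proof of Theorem \ref{T:structure}]
We have $s=1$ on $F$, and $s=1+U|\nabla U|^{p-1}\le1+C\dist(\cdot,F)$. Hence Lemma \ref{L:level} gives
\[\Per(F;B_r)\le\Per(F';B_r)+Cr^n\quad\text{whenever }F\triangle F'\Subset B_r.\]
By the density estimates, $\partial F$ is the support of the perimeter measure of $F$. Tamanini's theorem \cite{Tam} states that, under this inequality, the reduced boundary $\Gamma$ is a relatively open $C^{1,1/2}$ hypersurface, and that $\Sigma=\partial F\setminus\Gamma$ has the asserted size.

Write locally $F=\{x_n\le h_0(x')\}$. Compare $F$ with the subgraph of $h_0+\eps\phi$, where $\phi\ge0$ is smooth with small support. For $\eps<0$ the weight on the new graph is $1$. For $\eps>0$ it is at most $1+L^p\dist(\cdot,F)$, where $L$ is the supremum of $|\nabla U|$ near the support. Letting $\eps\to0^\pm$ gives $0\le g-H\le L^p$ in distributions. Elliptic $L^q$ estimates give $h_0\in W^{2,q}$ for all $q<\infty$. Shrinking the support, we also obtain
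\begin{equation}\label{Hbound}
0\le g-H\le\mu^p\quad\text{a.e.\ on }\Gamma.
\end{equation}
\end{proof}

\section{A blow-up argument}\label{S:blow}
In this section we identify the blow-up of $U$ at almost every point where $\mu>0$.

\begin{definition}\upshape\label{D:flat}
We let $\Gamma_+$ be the set of $x_0\in\Gamma$ for which there are $L>0$ and a smooth hypersurface through $x_0$, with signed distance $\mathsf d$, such that as $\rho\to0$
\[L\bigl(\mathsf d-o(\rho^2)\bigr)_+\le U\le L\bigl(\mathsf d+o(\rho^2)\bigr)_+\quad\text{in }B_\rho(x_0)\cap\{|\mathsf d|\le\rho^2\}.\]
\end{definition}

\begin{proposition}\label{P:blow}
Almost every point of $\Gamma\cap\{\mu>0\}$ belongs to $\Gamma_+$.
\end{proposition}

At almost every point of $\Gamma$, the function $\mu$ is approximately continuous and the $W^{2,q}$ graph has a second order Taylor expansion. Fix such a point, take it as the origin, and assume $L:=\mu(0)>0$. After a rotation, $F=\{x_n\le h_0(x')\}$ near $0$, where $h_0=Q+o(|x'|^2)$ and $Q$ is a quadratic form. We use the variables
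\[X'=\frac{x'}{\rho},\qquad X_n=\frac{x_n-Q(x')}{\rho^2},\qquad V=\frac{U}{\rho^2}.\]
The symbol $o(1)$ refers to $\rho\to0$. On bounded sets of $X$, the set $\partial F$ lies in $\{|X_n|\le o(1)\}$. We also have $L_\rho:=\sup_{B_{\sqrt\rho}\setminus F}|\nabla U|\to L$. It suffices to prove that
\begin{equation}\label{goal}
V\to L(X_n)_+\quad\text{locally uniformly in }X.
\end{equation}

\subsection{A two-point inequality}
For a pair of points $(y,x)$, let $Y$ be the new coordinates of $y$, and put
\[t_1=V(y),\qquad t_2=V(x),\qquad\tau=t_2-t_1,\qquad d=|x-y|/\rho^2.\]
We always have $d\ge\tau/L_\rho$. Given a smooth function $\alpha(Y',t_1,t_2)$ and numbers $M\ge1$ and $\theta_0\in(0,1]$, we set
\[\theta(Y_n)=\theta_0e^{-MY_n},\qquad\Phi=\frac{\tau}{L_\rho}\bigl(1+\eps\alpha+\eps\theta\bigr).\]
We also define
\[\mathcal M=\Delta_{Y'}+L^{p+1}\sum_{i=1}^2\bigl((p-1)t_i\partial_{t_i}^2+p\,\partial_{t_i}\bigr).\]

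\begin{lemma}\label{L:two}
Fix $M$ and a compact range for $(Y,t_1,t_2)$. There is $C_0$, independent of $\alpha$ and $\theta_0$, such that the following holds when $\eps>0$ is small enough and then $\rho$ is small enough. If $\Phi-d$ has a positive local maximum at a pair in this range with $t_1>0$, then at this pair
\[\mathcal M(\tau\alpha)\le C_0\theta_0t_2.\]
The same holds with $U_c$ in place of $U$, uniformly in $c$.
\end{lemma}
\begin{proof}
The constant $C$ may depend on $\alpha$ and $\theta_0$, while $C_0$ may not. Subscripts $1,2$ on $\Phi$ denote derivatives in $t_1,t_2$. Positivity of the maximum gives $\tau>0$ and $\tau/C\le d\le C\tau$.

Let $e=(x-y)/|x-y|$ and $N=(-\nabla Q(y'),1)$. The derivatives of $\rho^2\Phi$ in $y$, at fixed $t_1$ and $t_2$, are
\[\zeta:=\rho^2\nabla_y\Phi=\frac{\eps\tau}{L_\rho}\bigl(\rho\nabla_{Y'}\alpha+\theta'N\bigr),\qquad
\rho^2D_y^2\Phi=\frac{\eps\tau}{L_\rho}\Bigl(D^2_{Y'}\alpha-\theta'D^2Q+\theta''\frac{N\otimes N}{\rho^2}\Bigr).\]
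The first order conditions are
\[\Phi_2\nabla U(x)=e,\qquad|\Phi_1|\nabla U(y)=e+\zeta.\]
So $U$ is smooth near both points, and \eqref{eqU} holds there. Put $k=|e+\zeta|$. Then $|k-1|\le\eps\tau(C_0\theta_0+C\rho)$. Below, $T$ refers to $\nu(y)^\perp$. The angle between $e$ and $\nu(y)$ has sine $|\zeta^T|$.

We first move both points tangentially. We use orthonormal bases of $e^\perp$ and $\nu(y)^\perp$ that are related by the smallest rotation. The difference of two corresponding vectors has a component of size $O(|\zeta^T|^2)$ orthogonal to $e$. Summing the second order conditions gives
\[H(x)-kH(y)+\rho^2\Delta_T\Phi\le\frac{C|\zeta^T|^4}{\rho^2d}\le C\eps^4\tau^3\Bigl(\rho^2+\frac{|N^T|^4}{\rho^2}\Bigr).\]
The trace of $D^2_{Y'}\alpha$ on $\nu(y)^\perp$ differs from $\Delta_{Y'}\alpha$ by at most $C(|N^T|^2+\rho^2)$. Since $\theta''\ge1/C$, the positive term $\eps\tau\theta''|N^T|^2/(L_\rho\rho^2)$ in $\rho^2\Delta_T\Phi$ absorbs all the errors containing $N^T$. Hence
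\begin{equation}\label{tang}
H(x)-kH(y)+\frac{\eps\tau}{L_\rho}\Delta_{Y'}\alpha\le\eps\tau(C_0\theta_0+C\rho).
\end{equation}

Next we move $x$ alone along $\nu(x)$, and then $y$ alone along $\nu(y)$. This gives
\[\rho^2U_{\nu\nu}(x)\le-\frac{\Phi_{22}}{\Phi_2^3},\qquad
|\Phi_1|\rho^2U_{\nu\nu}(y)\ge\Phi_{11}|\nabla U(y)|^2-\eps(C_0\theta_0+C\rho+C\eps).\]
The last error comes from $\partial_{t_1}\zeta$, from $D^2_y\Phi$, and from the term $|\zeta^T|^2/d$ produced by the distance. Define
\[\Pi_2=\Phi_2^{-p}-(p-1)t_2\Phi_2^{-p-1}\Phi_{22},\qquad\Pi_1=|\Phi_1|^{-p}+(p-1)t_1|\Phi_1|^{-p-1}\Phi_{11}.\]
At both points $s=1+O(\rho^2t_2)$, and $|g(x)-g(y)|\le C\rho^2\tau$. Therefore \eqref{eqU} yields
\[H(x)-kH(y)\ge\Pi_1-\Pi_2-\bigl(C_0\eps\theta_0+C(\eps^2+\eps\rho+\rho^2)\bigr)t_2.\]
Finally, $\Phi_1+\Phi_2=O(\eps\tau)$, so Taylor's formula gives
\[\Pi_1-\Pi_2=\eps L_\rho^p\sum_{i=1}^2\bigl((p-1)t_i\partial_{t_i}^2+p\,\partial_{t_i}\bigr)(\tau\alpha)+O(\eps^2t_2).\]
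Combine these with \eqref{tang} and divide by $\eps/L_\rho$. Both $\Delta_{Y'}(\tau\alpha)$ and the last sum are $O(t_2)$, so we may replace $L_\rho$ by $L$. This proves the lemma.
\end{proof}

By the definition of $\mu$, the slope $L$ is almost attained on very short segments near $F$. The next lemma shows that it is also almost attained on segments of a fixed rescaled length.

\begin{lemma}\label{L:pairs}
For every $Y_0'\in\R^{n-1}$ and $M\ge1$ there is $\delta\in(0,1/M]$ such that, for all small $\rho$, there is a pair with
\[|Y'-Y_0'|\le M^{-1/2},\qquad|Y_n|\le1/M,\qquad\tau=\delta,\qquad d\le\delta/L+o(1).\]
\end{lemma}
\begin{proof}
Take $\theta_0=1$ and $\alpha=-\frac34-4M|Y'-Y_0'|^2+K\tau$. Then
\[\mathcal M(\tau\alpha)=-8(n-1)M\tau+2(p-1)L^{p+1}K(t_1+t_2).\]
We fix $K$ so large that this exceeds $C_0t_2$ whenever $0\le t_1<t_2$. We put $\delta=\min\{1/M,1/(4K)\}$.

Suppose the assertion fails. Then there are $c_0>0$ and a sequence $\rho\to0$ such that $d\ge\delta/L+c_0$ for all pairs with $\tau=\delta$ and $Y$ in the given box. We maximize $\Phi-d$ over pairs with $Y$ in the box and $0\le\tau\le\delta$.

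The maximum is positive. Indeed, by approximate continuity of $\mu$, there are points of $\Gamma$ with $X'\to Y_0'$ and $\mu\to L$. Near them we find pairs with $\tau/d\to L$ and $\alpha+\theta\ge\frac15$.

On the other hand, $\Phi\le d$ on the boundary of the admissible set, if $\eps$ is small:
\begin{itemize}
\item If $|Y'-Y_0'|=M^{-1/2}$ or $Y_n=1/M$, then $\alpha+\theta<0$.
\item If $Y_n=-1/M$ and $\tau>0$, the segment from $y$ to $x$ first crosses a part of $F$, so $d\ge\tau/L_\rho+1/(2M)$.
\item If $\tau=\delta$ we use our assumption, and the case $\tau=0$ is trivial.
\end{itemize}
Since $U_c\to U$ uniformly, the corresponding maximum for $U_c$ is positive and interior when $c$ is small. There $t_1>0$, and we contradict Lemma \ref{L:two}.
\end{proof}

\subsection{Compactness of the level sets}
We have no curvature bound for a single level set. We show instead that between two level sets there is a graph with good estimates. Let $\mathcal P^\pm$ be Pucci's extremal operators with suitable absolute ellipticity constants. We write $\omega\in\mathcal S(a)$ if $\mathcal P^-(D^2\omega)\le a$ and $\mathcal P^+(D^2\omega)\ge-a$ in the viscosity sense. This class satisfies the Harnack inequality and interior H\"older estimates \cite[Chapter 4]{CC}.

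\begin{lemma}\label{L:graph}
Fix $R\ge1$ and $0<t<t'$. Let $\rho^2\le\kappa=o(\rho)$, and suppose that $x_n-Q(x')\le\kappa$ on $\{V\le t'\}\cap B_{4R\rho}$. Then there is a function $\omega(X')\in\mathcal S(C\rho^2/\kappa)$ on $\{|X'|<2R\}$ such that, for $x\in B_{4R\rho}$ with $|X'|<2R$,
\[V(x)\le t\ \Rightarrow\ \frac{x_n-Q(x')}{\kappa}\le\omega+o(1),\qquad V(x)\ge t'\ \Rightarrow\ \frac{x_n-Q(x')}{\kappa}\ge\omega-o(1).\]
\end{lemma}
\begin{proof}
Let $\bar t=(t+t')/2$. Dilate $\{V\le\bar t\}$ by $1/\kappa$ around any of its boundary points in $B_{3R\rho}$. By Lemma \ref{L:level}, every limit is a perimeter minimizer with boundary in a horizontal slab, so it is a lower half-space. Consequently, in $B_{3R\rho}$,
\begin{equation}\label{micro}
V(y)\le\bar t<V(x)\ \text{ and }\ |x'-y'|\le C\kappa\quad\Longrightarrow\quad y_n\le x_n+o(\kappa).
\end{equation}
Put $\psi(z)=(t'-z)_+^3/(z-\bar t)$ for $z>\bar t$, and $\hat\psi(z)=(z-t)_+^3/(\bar t-z)$ for $z<\bar t$. For $|x'|\le2R\rho$ define, with $y$ ranging over $B_{4R\rho}$,
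\begin{align*}
\phi^-(x')&=\min_{V(y)>\bar t}\bigl\{y_n+\rho^2\psi(V(y))+|x'-y'|^2/\kappa\bigr\},\\
\phi^+(x')&=\max_{V(y)<\bar t}\bigl\{y_n-\rho^2\hat\psi(V(y))-|x'-y'|^2/\kappa\bigr\}.
\end{align*}
The level sets involved lie in the slab $|y_n-Q(y')|\le\kappa$. So the extremal points satisfy $|x'-y'|\le C\kappa$, and $\phi^\pm$ are Lipschitz with an absolute constant. By \eqref{micro}, $\phi^+\le\phi^-+o(\kappa)$. Moreover, $\{V\le t\}$ lies below the graph of $\phi^+$, and $\{V\ge t'\}$ lies above the graph of $\phi^-$.

Suppose a smooth function touches $\phi^-$ from below. Then for a translate $\chi$ of this function, $y_n+\rho^2\psi(V(y))-\chi(y')$ has a local minimum at the extremal point. Hence $\bar t<V<t'$ there, and
\[|\psi'|\nabla U=(-\nabla\chi,1),\qquad D^2\chi\le\rho^{-2}\psi''\,\nabla U\otimes\nabla U-|\psi'|D^2U.\]
The first relation gives $|\psi'|\ge1/C$, $|\nabla U|\le C/|\psi'|$ and $\nu_n\ge1/C$. On the set where $|\psi'|\ge1/C$ we have $\psi''\le C|\psi'|^{p+1}$. Also $\beta\le C\rho^2|\nabla U|^{p-1}$. By \eqref{eqU},
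\[\mathcal A\chi\le C\psi''|\nabla U|^{p+1}+C|\psi'||\nabla U|\le C.\]
Since $\nu_n\ge1/C$, the operator $\mathcal A$ is uniformly elliptic on functions of $y'$. Thus $\mathcal P^-(D^2\phi^-)\le C$. In the same way $\mathcal P^+(D^2\phi^+)\ge-C$.

Let $\phi$ solve the obstacle problem for $\mathcal P^+(D^2\phi)=-C$, with upper obstacle $\phi^-$ and boundary values $\phi^-$. It is a subsolution of this equation. It satisfies $\mathcal P^-(D^2\phi)\le C$ both on and off the contact set. By comparison, $\phi^+-o(\kappa)\le\phi\le\phi^-$. We take $\omega(X')=(\phi-Q)(\rho X')/\kappa$.
\end{proof}

\begin{lemma}\label{L:height}
Let $D(\rho)=\sup\{x_n-Q(x')\mid x\in B_\rho,\ U(x)\le\rho^2\}$. Then $D(\rho)\le C\rho^2$ for small $\rho$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{L:pairs} at a fixed multiple of the scale $\rho$. We get $R\ge2$ such that, for all small $\rho$, some point satisfies $V\ge2$, $|X'|\le R$ and $|X_n|\le R^2$.

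Every limit of $E_{\rho^2}/\rho$ is therefore a perimeter minimizer which contains $\{x_n<0\}$ and whose boundary touches $\{x_n=0\}$. It must be this half-space. Hence $D(\rho)=o(\rho)$.

We can now use Lemma \ref{L:graph} with $t=1$, $t'=2$ and $\kappa=\rho^2+D(4R\rho)$. We have $\omega\ge-o(1)$ because $F\subset\{V\le1\}$. At one point of $\{|X'|\le R\}$ we have $\omega\le R^2\rho^2/\kappa+o(1)$. The Harnack inequality gives
\[D(\rho)\le C\rho^2+o(1)D(4R\rho).\]
Iterating this inequality proves the lemma.
\end{proof}

\subsection{A strong maximum principle}
\begin{proof}[Proof of Proposition \ref{P:blow}]
Fix $R\ge1$ and a sequence $\rho\to0$. By Lemma \ref{L:height} we may use Lemma \ref{L:graph} with $\kappa$ a constant multiple of $\rho^2$. Passing to a subsequence, we obtain continuous functions $\omega_{t,t'}$ on $\{|X'|<R\}$ for all rational $0<t<t'$. Limit points of $\{V\le t\}$ satisfy $X_n\le\omega_{t,t'}$, and limit points of $\{V\ge t'\}$ satisfy $X_n\ge\omega_{t,t'}$.

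Let $\mathcal O=\{(Y',t_1,t_2)\mid|Y'|<R,\ 0<t_1<t_2\}$. Let $\mathcal Z\subset\mathcal O$ be the set of limit points of $(Y',t_1,t_2)$ over pairs with $d-\tau/L\to0$. It is relatively closed. It is also nonempty: take a pair from Lemma \ref{L:pairs}, and replace $y$ by a point of the segment from $y$ to $x$ where $V=t_1+\delta/2$.

We claim that $\mathcal Z=\mathcal O$. Otherwise some closed ball in $\mathcal O$ meets $\mathcal Z$ at a single boundary point $z_0$. The operator $\mathcal M$ is elliptic in $\mathcal O$. Hopf's exponential barrier, plus a small constant, gives a small closed ball $\mathcal B\subset\mathcal O$ centred at $z_0$ and a smooth function $\psi$ with
\[\psi(z_0)>0,\qquad\psi<0\text{ on }\partial\mathcal B\cap\mathcal Z,\qquad\mathcal M\psi\ge1\text{ in }\mathcal B.\]
By Lemma \ref{L:height}, $Y_n$ is bounded on the pairs with $(Y',t_1,t_2)\in\mathcal B$. Take $\alpha=\psi/\tau$ and $M=1$. Choose $\theta_0$ so small that $C_0\theta_0t_2<1$ in $\mathcal B$ and $\psi+\tau\theta<0$ on $\partial\mathcal B\cap\mathcal Z$. We have
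\[\Phi-d=\frac{\eps(\psi+\tau\theta)}{L_\rho}-\Bigl(d-\frac{\tau}{L_\rho}\Bigr).\]
For small $\eps$ and then small $\rho$, this is nonpositive over $\partial\mathcal B$. Along a subsequence it is positive at pairs tending to $z_0$. So it has a positive local maximum, which contradicts Lemma \ref{L:two}. The claim follows.

Let $0<t<t'<z<z'$ be rational. The bound $|\nabla U|\le L_\rho$ and the equality $\mathcal Z=\mathcal O$ give, respectively, the two inequalities
\[\frac{z-t'}{L}\le\omega_{z,z'}-\omega_{t,t'}\le\frac{z'-t}{L}.\]
Hence $\omega_{t,t'}$ converges uniformly as $t'\to0$ to a continuous function $\gamma\ge0$, and $z/L\le\omega_{z,z'}-\gamma\le z'/L$. This means that $V\to L(X_n-\gamma(X'))_+$ locally uniformly.

Finally, fix $Y_0'$ with $|Y_0'|<R$, and let $M$ be large. Lemma \ref{L:pairs} gives points with $V\ge\delta>0$, $X_n\le C/M$ and $|X'-Y_0'|\le M^{-1/2}+o(1)$. Letting $M\to\infty$ shows that $\gamma(Y_0')=0$. Since $R$ and the sequence were arbitrary, \eqref{goal} follows.
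\end{proof}

\section{Flatness implies smoothness}\label{S:flat}
In this section we prove the following proposition and deduce Theorem \ref{T:smooth}.

\begin{proposition}\label{P:smooth}
The set $\Gamma_+$ is relatively open in $\Gamma$ and is a $C^\infty$ hypersurface. At each $x_0\in\Gamma_+$ we have $g-H>0$, and $|\nabla U(x)|^p\to(g-H)(x_0)$ as $F\not\ni x\to x_0$.
\end{proposition}

Let $0\in\Gamma_+$, and let the hypersurface in Definition \ref{D:flat} be $x_n=Q(x')+O(|x'|^3)$ with $Q$ a quadratic form.

\subsection{Approximate solutions and barriers}
Let $h(x',t)$ be smooth for $t\ge0$, with $h_t>0$. It defines a function $U^h$ by $x_n=h(x',U^h)$ above the graph of $h(\cdot,0)$, and by $U^h=0$ below it. Put $W=(1+|\nabla'h|^2)^{1/2}$ and $q=W/h_t$. Equation \eqref{eqU} for $U^h$ is $\mathcal F[h]=0$, where
\[\mathcal F[h]=-(1+tq^{p-1})\divx'\frac{\nabla'h}{W}+q^p+(p-1)tq^{p-2}\Bigl(qq_t-\frac{\nabla'h\cdot\nabla'q}{W}\Bigr)-g(x',h).\]
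Let $\mathcal F_\rho$ be this operator written for $\rho^{-2}h(\rho x',\rho^2t)$. It depends smoothly on $\rho\ge0$, and
\[\mathcal F_0[h]=-\Delta'h+h_t^{-p}-(p-1)th_t^{-p-1}h_{tt}-g(0).\]
If we touch the rescalings of $U$ by small perturbations of their limit in Definition \ref{D:flat}, we find $\mathcal F_0[Q+t/L]=0$. That is, $L^p=g(0)+\Delta'Q$. The linearization of $\mathcal F_0$ at $Q+t/L$ is $-\mathcal L$, where
\[\mathcal L\psi=\Delta'\psi+L^{p+1}\bigl((p-1)t\psi_{tt}+p\psi_t\bigr).\]

\emph{Barriers.} Suppose $\rho$ is small and the rescaled $h$ is $C^2$-close to $Q+t/L$, up to a bounded affine function of $x'$. Then $(U^h)^{p'}/p'$ is a weak supersolution to \eqref{eq} in the thin cylinder if $\mathcal F[h]\le0$. It is a weak subsolution if $\mathcal F[h]\ge0$. To see this, let $\nu_0(x')$ be the upward normal of the graph of $h(\cdot,0)$. Below this graph take $Z=\nu_0$ in the first case; there $\divx\nu_0<g$ because $L>0$. In the second case take $Z=(1+C(x_n-h(x',0)))\nu_0$ with $C$ large. In both cases the flux is continuous across the graph.

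\emph{The linear equation.} With $t=(p-1)L^{p+1}y^2/4$ we have
\[\mathcal L=\Delta'+\partial_y^2+(2p'-1)y^{-1}\partial_y.\]
Let $\mathcal B_R=\{|x'|^2+y^2\le R^2,\ y\ge0\}$. We use three facts.
\begin{itemize}
\item Continuous data on the curved part of $\partial\mathcal B_R$ can be approximated uniformly by solutions that are polynomials in $(x',t)$. Indeed, by the maximum principle, $\psi\mapsto\mathcal L((R^2-|x'|^2-y^2)\psi)$ is injective, hence bijective, on polynomials of bounded degree.
\item For such solutions, every derivative in $(x',t)$ is bounded on $\mathcal B_{R/2}$ by a constant times the supremum over $\mathcal B_R$. This is the interior regularity of even solutions of $\divx(|y|^a\nabla\psi)=0$; see \cite{STV}.
\item The function $t^{-1/(p-1)}$ is a solution for $t>0$.
\end{itemize}

\emph{Formal solutions.} Fix an integer $m\ge2$, a small scale $\rho_0$, and a base point $z'$ with $|z'|\le1/4$. From now on we use the coordinates $(x'/\rho_0,x_n/\rho_0^2)$, which we denote by $X$, and $V=U/\rho_0^2$. We give $X'-z'$ the weight $1$ and $t$ the weight $2$.

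Let $\phi(X')$ be a polynomial of degree at most $m$ close to $Q$. The equation $\mathcal F_{\rho_0}[P]=0$ has a unique formal solution $P=\phi+\sum_{j\ge1}t^jP_j(X')$ at $(z',0)$ with $P_1>0$. Indeed, the equation at $t=0$ determines $P_1$. For $j\ge1$, the coefficient of $t^j$ contains $P_{j+1}$ linearly, with a nonzero multiple of $(j+1)(p+(p-1)j)$ as factor.

Let $P^\phi$ be the part of $P$ of weighted degree at most $m$. It depends smoothly on $(\phi,\rho_0,z')$. For $|X'-z'|\le r$ and $t\le Cr^2$,
\begin{equation}\label{residual}
|\mathcal F_{\rho_0}[P^\phi]|\le C\bigl(\rho_0+\|\phi-Q\|^2\bigr)r^{m-1},
\end{equation}
and the same bound holds for the derivatives taken at scale $r$. Here $\|\cdot\|$ is a norm on polynomials. The factor $r^{m-1}$ comes from the construction. The other factor appears because, for $\rho_0=0$, the left side vanishes to second order at $\phi=Q$: the operator $\mathcal L$ is homogeneous, so its formal solutions with traces of degree at most $m$ need no truncation.

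Let $V^\phi$ be the function defined by $P^\phi$ as $U^h$ was defined by $h$. We call $V$ \emph{$\eps$-flat at scale $r$ with respect to $\phi$} if
\[V^\phi(X-\eps r^2e_n)\le V(X)\le V^\phi(X+\eps r^2e_n)\quad\text{for }|X'-z'|\le r,\ |X_n-\phi(X')|\le r^2.\]

\subsection{Improvement of flatness}
We use the small perturbation theorem of Savin \cite[Theorem 1.1]{Sav} in the following form. Consider a degenerate elliptic equation that is smooth and uniformly elliptic near the jets of a smooth solution. Then any viscosity solution that is close enough to this solution in $L^\infty$ is $C^{2,\alpha}$-close to it in the interior.

The function $V$ satisfies its equation at every point of $\{V>0\}$ where it is touched by a test function with nonzero gradient. So it is a viscosity solution once we multiply the equation by a cutoff in the gradient and in $V$. On a small ball in $\{V^\phi>0\}$, the implicit function theorem corrects $V^\phi$ to an exact solution. Savin's theorem and Schauder estimates then show the following. If $V$ is $\eps$-flat, with $\eps$ small and a residual of size at most $\eps$, then after rescaling by $r$,
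\begin{equation}\label{interior}
\|V-V^\phi\|_{C^{2,\alpha}}\le C\eps\quad\text{on compact subsets of the part of the open cylinder where }V^\phi>0.
\end{equation}

\begin{lemma}\label{L:improve}
There are $\vartheta\in(0,1/2)$ and $C,\eta_0>0$ with the following property. Let $\eta\le\eta_0$, $\rho_0\le\eta^2$, $r\le1/2$, $\|\phi-Q\|\le\eta^{2/3}$ and $\eps=\eta r^{m-3/2}$. Suppose $V$ is $\eps$-flat at scale $r$ with respect to $\phi$. Then $V$ is $\vartheta^{m-3/2}\eps$-flat at scale $\vartheta r$ with respect to a polynomial $\tilde\phi$ of degree at most $m$, and $|\tilde\phi-\phi|\le C\eps r^2$ on $B_r(z')$.
\end{lemma}
\begin{proof}
It suffices to prove the conclusion, with fixed $\vartheta$ and $C$, along a subsequence of any sequence of data with $\eta\to0$. Translate $z'$ to the origin, subtract the affine part of $\phi$, and rescale by $r$. Then the operators tend to $\mathcal F_0$, and $P:=P^\phi$ tends to $Q+t/L$. By \eqref{residual}, the residual of $P$ is $o(\eps)$.

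Fix $R>0$ so small that $\mathcal B_{2R}$ lies inside the rescaled cylinder. By \eqref{interior}, on compact subsets of $\mathcal B_R\cap\{t>0\}$ the level sets of $V$ are graphs $X_n=P+\eps\psi_\eps$. Along a subsequence, $\psi_\eps$ converges locally uniformly to a function $\psi$ with $|\psi|\le1$.

Given a small $\delta>0$, choose polynomial solutions $\psi_\pm$ of $\mathcal L\psi_\pm=0$, bounded by $3$, such that on the curved boundary of $\mathcal B_R$
\[\pm\psi_\pm\ge2\ \text{ for }t\le\delta,\qquad\pm(\psi_\pm-\psi)\ge\delta\ \text{ for }t\ge\delta,\qquad|\psi_\pm-\psi|\le2\delta\ \text{ for }t\ge2\delta.\]
The functions $h_\pm=P+\eps(\psi_\pm\mp\delta^2t)$ satisfy
\[\pm\mathcal F[h_\pm]=pL^{p+1}\delta^2\eps+o(\eps)>0.\]
So they define a subsolution and a supersolution. Consider the region consisting of the points $(X',P(X',t))$ with $(X',t)\in\mathcal B_R$, together with the part of the cylinder below them. On its boundary the two barriers enclose $V$. For $t\ge\delta$ this follows from the convergence of $\psi_\eps$, and elsewhere from flatness. By the comparison principle they enclose $V$ in the whole region.

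The maximum principle gives
\[0\le\psi_+-\psi_-\le C\delta+C(\delta/t)^{1/(p-1)}.\]
Together with the interior estimates, this shows that $\psi_\pm$ converge smoothly on $\mathcal B_{R/2}$ as $\delta\to0$. Their common limit extends $\psi$ to a solution that is smooth up to $t=0$, with bounds depending only on $n$, $p$ and $L$. Thus on $\mathcal B_{R/4}$ the graph of $V$, including $\partial F$, is trapped between the graphs of $P+\eps\psi\pm o(\eps)$.

Let $\psi_m$ be the Taylor polynomial of $\psi$ of weighted degree $m$. Then $\mathcal L\psi_m=0$. In the rescaled variables put $\tilde\phi=\phi+\eps\psi_m(\cdot,0)$. A formal solution of $\mathcal L\psi=0$ is determined by its trace on $t=0$. Hence $P^{\tilde\phi}=P+\eps\psi_m+o(\eps)$. At scale $\vartheta$ the error is therefore at most $C\eps\vartheta^{m+1}+o(\eps)$. This is less than $\eps\vartheta^{m+1/2}$ if $\vartheta$ is fixed small enough.
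\end{proof}

\begin{proof}[Proof of Proposition \ref{P:smooth}]
Fix $m$ and a small $\eta$. By Definition \ref{D:flat}, for small $\rho_0$ the hypotheses of Lemma \ref{L:improve} hold with $r=1/2$ and $\phi=Q$, for all $|z'|\le1/4$.

We iterate the lemma. At scale $r$, the coefficients of $\phi$ of degree $j$ in $X'-z'$ change by at most $C\eta r^{m+1/2-j}$. So $\|\phi-Q\|\le C\eta\le\eta^{2/3}$ throughout, and the polynomials converge to a limit $\phi_{z'}$. The function $V$ is $Cr^{m-3/2}$-flat with respect to $\phi_{z'}$ at all small scales $r$, uniformly in $z'$. In particular, the function whose graph is $\Gamma$ differs from $\phi_{z'}$ by at most $C|X'-z'|^{m+1/2}$. Hence $\Gamma$ is $C^{m,1/2}$ near $0$.

The case $m=2$ shows that all points of $\Gamma$ near $0$ belong to $\Gamma_+$. By the equation at $t=0$, the slope at each of them is $(g-H)^{1/p}>0$. So $\Gamma_+$ is open. We may then apply the result for every $m$ at each of its points, and $\Gamma_+$ is $C^\infty$.

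Finally, let $x\notin F$ be close to $0$. Take as base point the point of $\Gamma$ below $x$, and choose $r^2$ to be twice the height of $x$ above $\Gamma$. Then \eqref{interior} shows that $|\nabla U(x)|^p\to(g-H)(0)$ as $x\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:smooth}}
The first assertion is contained in Proposition \ref{P:smooth}. By Proposition \ref{P:blow}, $\mu=0$ at almost every point of $\Gamma\setminus\Gamma_+$. By \eqref{Hbound}, $H=g$ at almost every such point. This is the second assertion.

Since $|\nabla u|^p=p'u|\nabla U|^p$ and $p'u=U^{p'}$, the third assertion follows from Proposition \ref{P:smooth} and Definition \ref{D:flat} on $\Gamma_+$. Elsewhere it follows from $\mu=0$.

On the relative interior of $\Gamma\setminus\Gamma_+$, the $W^{2,q}$ graph solves $H=g$ almost everywhere, so it is smooth. The union of this interior with $\Gamma_+$ is open and dense in $\Gamma$, and $\Gamma$ is open and dense in $\partial F$. Undoing the normalization of $b$ completes the proof.\qed

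\section{A singular facet}\label{S:example}
We finish by showing that the dimension bound in Theorem \ref{T:structure} is attained.

\begin{proposition}\label{P:example}
For every $b>0$ and $1<p<\infty$ there are $f\in C^\infty(\R^8)$ and a weak solution $u\ge0$ to \eqref{eq} in $\R^8$ with $F=\{(x,y)\in\R^4\times\R^4\mid|x|\le|y|\}$.
\end{proposition}
\begin{proof}
By \cite{BDG,HS}, each side of the Simons cone $\partial F$ is foliated by the dilates of a smooth, star-shaped minimal hypersurface asymptotic to the cone. The unit normals to the leaves, oriented from $F$ to its complement, form a vector field $Z$ with $\divx Z=0$ in $\R^8$.

Let $S$ be a leaf outside $F$. Let $\psi$ be the one-homogeneous function on $\R^8\setminus F$ that equals $1$ on $S$. Then $\nabla\psi=Z/(\xi\cdot Z)$ at $\xi\in S$. The function $\xi\cdot Z$ is a positive Jacobi field on $S$. By the Harnack inequality on dyadic annuli, it is bounded below by a negative power of $|\xi|$. Also, all derivatives of the curvature of $S$ are bounded. By homogeneity, on bounded subsets of $\R^8\setminus F$, the derivatives of $\psi$, of $Z$ and of $|\nabla\psi|^{p-1}$ are bounded by negative powers of $\psi$.

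Put $u=e^{-1/\psi}$ outside $F$ and $u=0$ on $F$. The field $|\nabla u|^{p-1}Z$ is then smooth in $\R^8$, with all derivatives vanishing on $F$. Since $Z\cdot\nabla u=|\nabla u|$, the function $u$ is a weak solution with $f=-\divx(|\nabla u|^{p-1}Z)$.
\end{proof}

Adding $n-8$ variables gives a facet in $\R^n$ whose singular set has dimension exactly $n-8$.

\end{document}
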